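# A scaling limit theorem for dependent populations in varying environments

Claude

*Autonomous unpublished manuscript*

*Abstract*: We remove the assumption of independence from the scaling limit theory of Galton–Watson processes in varying environments. Individuals may reproduce in any order, with conditional offspring laws that depend arbitrarily on the past. If these laws, read along typical ancestral lines, form a convergent varying environment, then the population size converges to the corresponding continuous-state branching process. Under a Grey-type condition the genealogy converges in the Gromov–Hausdorff sense. No moments, exchangeability or bounded variation of the drift are required. The method also gives sharp bounds showing that deterministic environments are extremal for extinction.

*Key words and phrases*: branching processes; varying environments; interaction; principle of conditioning; scaling limits; random trees.

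## 1 Introduction

Let $g_0,g_1,\dots$ be probability generating functions. In a *Galton–Watson process in varying environments* (GWVE process) $\{Z(n)\}$, the members of generation $n$ reproduce independently with law $g_n$. For $Z(0)=1$ this gives
$$\mathbf E z^{Z(n)}=g_0\circ\cdots\circ g_{n-1}(z). \tag{1.1}$$
Much of the theory rests on this formula, including the extinction criteria of Agresti (1975) and Kersting (2020).

Grimvall (1974) characterized the convergence of rescaled processes in a constant environment. Kurtz (1978) and Borovkov (2002) treated varying environments under moment conditions. Bansaye and Simatos (2015) and Fang, Li and Liu (2022) allowed infinite variances, for drifts of bounded variation. Their limits are the *continuous-state branching processes in varying environments* (CBVE processes) constructed by Fang and Li (2022). For genealogies, see Aldous (1993) and Duquesne and Le Gall (2002) in constant environments, Blanc-Renaudie and Kammerer (2024) in varying environments, and Horton and Powell (2026) for branching Markov processes.

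When individuals interact, (1.1) is lost. Particular forms of dependence have been handled by their own methods; see Klebaner (1984), Sagitov and Jagers (2017) and Bansaye, Caballero and Méléard (2019). For sums of random variables there is a general remedy, the *principle of conditioning* of Jakubowski (1986): a limit theorem for independent summands stays true for adapted summands if laws are replaced by conditional laws.

Here we prove such a principle for branching populations. Each individual has a conditional offspring law given everything that happened before it reproduces, so each ancestral line carries its own random varying environment. We show that these environments control extinction (Theorem 2.1), the scaling limit of the size (Theorem 2.3) and the scaling limit of the genealogy (Theorems 2.4 and 2.5). Different lines may see different laws, and no relation between the lines is assumed.

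The usual backward iteration of (1.1) is unavailable, since it uses offspring laws that lie in the future. The *inverse* iteration runs forward along each line and is predictable. It produces an exact product martingale, whatever the dependence. Inverse iterates were used for Galton–Watson processes by Heyde (1970), and product martingales over stopping lines by Neveu (1988) and Chauvin (1991) for independent particles. Theorem 2.1 is related in spirit to the extremality of spherically symmetric trees in Pemantle and Peres (1994).

Section 2 states the results, and Section 3 gives populations satisfying their conditions. The martingales are constructed in Section 4. The main theorems are proved in Section 5.

## 2 Preliminaries and main results

Individuals are labelled by finite words of positive integers. We write $|u|$ for the generation of $u$ and $u(i)$ for its ancestor in generation $i$. An individual counts as its own ancestor, and its other ancestors are called *strict*. Each individual has a *weight* $h_u>0$.

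A *population* on a filtration $(\mathscr F_n)_{n\ge0}$ is defined as follows. Generation $0$ is finite, and it is $\mathscr F_0$-measurable together with its weights. An individual is *waiting* if it has been born and has not yet reproduced. At step $n\ge1$ a waiting individual $u_n$ is selected in an $\mathscr F_{n-1}$-measurable way and reproduces. It has finitely many children, whose number and weights are $\mathscr F_n$-measurable. The population is *extinct* once nobody is waiting.

Nothing else is assumed, and the filtration may carry positions, types or an external environment. The order is *chronological* if each generation finishes reproducing before the next one starts.

For $u=u_n$ define, from a regular conditional distribution and with $0\cdot\infty=0$,
$$\phi_u(\lambda)=-\frac1{h_u}\log\mathbf E\Big[\exp\Big\{-\lambda\sum_{u'\text{ child of }u}h_{u'}\Big\}\,\Big|\,\mathscr F_{n-1}\Big],\qquad\lambda\in[0,\infty].$$
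This function is continuous and non-decreasing, with $\phi_u(0)=0$. Put
$$V_u^{i,j}=\phi_{u(i)}\circ\cdots\circ\phi_{u(j-1)},\qquad 0\le i\le j\le|u|+1,$$
with $V_u^{i,i}$ the identity. These functions are known when $u$ is selected. Let $g_u$ be the conditional generating function of the number of children of $u$. If all weights equal $1/k$, then $\phi_u(\lambda)=-k\log g_u(e^{-\lambda/k})$.

The first result involves no scaling. Set
$$p_u=1-g_{u(0)}\circ\cdots\circ g_{u(|u|-1)}(0),\qquad q_u=g_{u(0)}\circ\cdots\circ g_{u}(0),$$
with $p_u=1$ in generation $0$. Thus $p_u$ is the probability that a GWVE process using the laws of the strict ancestors of $u$ reaches generation $|u|$.

**Theorem 2.1.** *For every population started from one individual and every $\varepsilon\in(0,1)$,*
$$\mathbf P(p_u\le\varepsilon\text{ for some }u)\le\varepsilon,\qquad \mathbf P(\text{extinction, and }q_u\le\varepsilon\text{ for all }u)\le\varepsilon .$$

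Both bounds are attained by GWVE processes. For an environment $e=(g_0,g_1,\dots)$, let $q(e)$ be the extinction probability of its GWVE process.

**Corollary 2.2.** *Consider a population started from one individual.*

*(i) Almost surely, the environment $e$ along every infinite line of descent satisfies $q(e)<1$.*

*(ii) Let $\mathscr E$ be a set of environments. Suppose that the laws along each finite ancestral line form an initial segment of a member of $\mathscr E$, and those along each infinite line form a member of $\mathscr E$. Then*
$$\inf_{e\in\mathscr E}q(e)\le\mathbf P(\text{extinction})\le\sup_{e\in\mathscr E}q(e).$$

For example, suppose family sizes are bounded by a constant. A GWVE process with means $m_n>0$ and variances $\sigma_n^2$ then survives with positive probability if and only if $\sum_n\sigma_n^2/(m_0\cdots m_{n-1}m_n^2)<\infty$ (Kersting (2020), Theorem 1). By (i), this series almost surely converges along every infinite line of every such interacting population.

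We turn to scaling limits, on the time interval $[0,1]$. A CBVE process $X$ is a Markov process on $[0,\infty]$, absorbed at $0$ and $\infty$, with
$$\mathbf E[e^{-\lambda X(t)}\mid X(r)=x]=e^{-xv(r,t;\lambda)},\qquad v(r,t;\lambda)=v(r,s;v(s,t;\lambda))$$
for $r\le s\le t$ and $\lambda>0$. The functions $v(r,t;\cdot)$ are concave, and $v(t,t;\lambda)=\lambda$. We assume throughout:

**(V1)** $v(r,t;\lambda)$ is strictly increasing in $\lambda$. For fixed $\lambda$ it is bounded and bounded away from zero.

**(V2)** For all $\lambda,\varepsilon>0$, there is a finite partition of $[0,1)$ into intervals $[a,b)$ such that $|v(r,t;\lambda)-\lambda|\le\varepsilon$ whenever $r\le t$ lie in the same interval.

Explosion, fixed times of discontinuity and drifts of unbounded variation are allowed. The semigroups of Fang and Li (2022) qualify. They are bounded above and below, and their integral equation gives (V2). The difference of two of their solutions satisfies a linear equation whose jump factors are positive by admissibility, which gives strict monotonicity.

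For each $k\ge1$, fix times $0=t_{k,0}<\dots<t_{k,N_k}\le1$ that divide $[0,1]$ with mesh tending to zero. Let $\gamma_k(t)=\max\{n:t_{k,n}\le t\}$. Consider a population in which exactly the individuals of generations below $N_k$ reproduce, and put
$$X_k(t)=\sum_{|u|=\gamma_k(t)}h_u.$$
We assume that $X_k(0)$ converges in distribution to a finite $X(0)$. For $|u|<N_k$, let
$$D_u(\lambda)=\sup\big\{|V_u^{0,|u|+1}(\lambda)-v(0,t;\lambda)|:\gamma_k(t)=|u|+1\big\}.$$
A *stopping line* is a set $\mathscr L$ of reproducing individuals, none a strict ancestor of another, with $\{u_n\in\mathscr L\}\in\mathscr F_{n-1}$ for all $n$. Its total weight is $h(\mathscr L)$. Our conditions are the following.

**(A)** For all $\lambda,\varepsilon>0$ there are stopping lines $\mathscr B_k$ with $h(\mathscr B_k)\to0$ in probability such that, for large $k$, $D_u(\lambda)\le\varepsilon$ whenever $u$ has no ancestor in $\mathscr B_k$.

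**(B)** The maximum of $V_u^{i,|u|}(1)$ over all $u$ and $i\le|u|$ is bounded in probability as $k\to\infty$.

**(G)** For all $r<t$, the maximum of $V_u^{\gamma_k(r),\gamma_k(t)}(\infty)$ over $|u|=\gamma_k(t)$ is bounded in probability as $k\to\infty$.

Condition (A) says that the environment converges along all lines outside a negligible set. Condition (B) prevents a negligible set from growing; it holds if the products of conditional means along lines are uniformly bounded. Condition (G) is Grey's condition along lines.

**Theorem 2.3.** *Under (A) and (B), the finite-dimensional distributions of $X_k$ converge to those of $X$. If the order is chronological, then $X_k$ converges to $X$ in distribution in the Skorokhod space $D([0,1],[0,\infty])$.*

For GWVE processes, (A) and (B) with $\mathscr B_k=\emptyset$ follow from Theorems 2.2 and 2.3 of Fang, Li and Liu (2022), after merging skipped generations and inserting trivial ones. So Theorem 2.3 contains their weak convergence theorem on bounded intervals.

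To describe genealogies, fix $K>0$ and $0=s_0<\dots<s_m\le1$, and call generation $\gamma_k(s_j)$ *level $j$*. Give each individual $u$ of these levels an independent Poisson number of marks with mean $Kh_u$. The *sample genealogy* $\mathfrak S_k$ is the finite forest of level individuals that are ancestors of marked ones. Each vertex is joined to its ancestor at the preceding level and carries its number of marks. We consider $\mathfrak S_k$ up to isomorphism.

**Theorem 2.4.** *Suppose that (A) and (B) hold, that $v(r,t;0+)=0$ for all $r\le t$, and that all weights are at most $\eta_k$, where $\eta_k\to0$. Then every sample genealogy converges in distribution. The limits depend only on $v$ and the law of $X(0)$.*

Let $\mathscr T_k$ be the rooted real tree in which $u$ is a segment of heights $[t_{k,|u|},t_{k,|u|+1}]$, with $t_{k,N_k+1}=1$. Children are attached to the top of their parent, and generation $0$ is attached to the root.

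**Theorem 2.5.** *Suppose that (G) holds and that $X_k(t)$ is bounded in probability for each $t$. Then $\{\mathscr T_k\}$ is tight for the rooted Gromov–Hausdorff topology. If all sample genealogies converge in distribution, then so does $\mathscr T_k$, and its limit is determined by theirs.*

*In particular, under (G) and the hypotheses of Theorem 2.4, $\mathscr T_k$ converges to a tree whose law depends only on $v$ and the law of $X(0)$.*

**Remark 2.6.** The last limit is shared by all independent branching models that satisfy the hypotheses. In the setting of Duquesne and Le Gall (2002) it is therefore the Lévy forest cut at height $1$.

Our conditions are sufficient, and we claim no converse; as in the martingale central limit theorem, they depend on the filtration. Theorem 2.3 does not identify limits with density-dependent coefficients. Theorem 2.1, the first part of Theorem 2.5 and Proposition 3.2 below do apply to interactions of that strength.

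## 3 Rescaled dependent populations

Every criterion for GWVE processes gives one for dependent populations. Take weights $1/k$. Let $\mathscr E_k$ be sets of environments such that, however one member of each is chosen, the discrete cumulants converge to $v(0,t;\lambda)$ uniformly in $t$. Then (A) holds if only $o(k)$ individuals, in probability, are the first in their line to leave the initial segments of $\mathscr E_k$.

Weights need not be small in Theorem 2.3. Any non-negative adapted sequence absorbed at zero is a population with at most one individual per generation, so dependence within a generation is covered too.

For explicit examples, fix $\alpha\in(0,1]$ and suppose that
$$1-g_u(1-y)=m_uy-c_u(m_uy)^{1+\alpha}+o(y^{1+\alpha}),\qquad y\downarrow0, \tag{3.1}$$
uniformly in $k$, $u$ and the sample point. Here $m_u$ and $c_u$ lie in a fixed compact subset of $(0,\infty)$. For $\alpha=1$ the expansion follows from conditional uniform integrability of the squared family sizes. Put
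$$S_u(n)=\sum_{i<n}\log m_{u(i)},\qquad C_u(n)=k^{-\alpha}\sum_{i<n}c_{u(i)}.$$

**Proposition 3.1.** *Take weights $1/k$, $t_{k,n}=nk^{-\alpha}$ and $N_k=\lfloor k^\alpha\rfloor$. Assume (3.1), and that $S_u(n)-S_u(i)\le c_0$ for a constant $c_0$ and all $i\le n\le|u|+1$. Let $\beta$ and $c$ be continuous functions vanishing at $0$, with $c$ non-decreasing. Suppose that for each $\varepsilon>0$ only $o(k)$ individuals, in probability, are the first in their line with*
$$|S_u(n)-\beta(t_{k,n})|+|C_u(n)-c(t_{k,n})|>\varepsilon,\qquad n=|u|+1.$$
*Then (A), (B) and (G) hold with*
$$v(r,t;\lambda)^{-\alpha}=e^{-\alpha(\beta(t)-\beta(r))}\lambda^{-\alpha}+\alpha\int_r^te^{-\alpha(\beta(s)-\beta(r))}\,c(\mathrm ds).$$

*Proof.* We use a version of the shape function in Kersting (2020),
$$\Theta_u(y)=(1-g_u(1-y))^{-\alpha}-(m_uy)^{-\alpha}.$$
By (3.1), $\Theta_u(y)\to\alpha c_u$ uniformly as $y\downarrow0$. By convexity of $g_u$, the function $y^\alpha\Theta_u(y)$ is non-decreasing. Hence $\Theta_u$ is bounded below on $(0,1]$ by a positive constant.

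Along a line, let $y_n=1-e^{-\lambda/k}$ and $y_j=1-g_{u(j)}(1-y_{j+1})$. Then $V_u^{i,n}(\lambda)=-k\log(1-y_i)$ and $y_i\le e^{c_0}y_n$, which gives (B). Telescoping yields
$$e^{-\alpha S_u(i)}y_i^{-\alpha}=e^{-\alpha S_u(n)}y_n^{-\alpha}+\sum_{j=i}^{n-1}e^{-\alpha S_u(j)}\Theta_{u(j)}(y_{j+1}). \tag{3.2}$$
For $\lambda=\infty$ this bounds $y_i^{-\alpha}$ below by a constant times $n-i$, which gives (G).

For finite $\lambda$, all $y_j$ are $O(1/k)$. Take $i=0$ in (3.2) and multiply by $k^{-\alpha}$. The sum becomes a Stieltjes sum for $\alpha\int e^{-\alpha S_u}\,\mathrm dC_u$, up to $o(1)$. On lines that have not deviated by $\varepsilon$, it is uniformly close to $\alpha\int e^{-\alpha\beta}\,\mathrm dc$ for small $\varepsilon$ and large $k$. This gives (A). $\square$

The drift $\beta$ may be a Brownian path. The next result assumes no averaging along lines at all. It is an analogue for forests of the Dambis–Dubins–Schwarz theorem.

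**Proposition 3.2.** *Consider populations in which every individual eventually reproduces, and whose initial numbers divided by $k$ converge in distribution to a finite $X(0)$. Assume (3.1) and $|S_u(n)|\le c_0$ along all lines. Give $u$ the length*
$$\ell_u=k^{-\alpha}c_ue^{-\alpha S_u(|u|)}.$$
*Then the resulting tree, cut at height $1$, converges in distribution to the Lévy forest with branching mechanism $\lambda^{1+\alpha}$ and initial mass $X(0)$, cut at height $1$.*

*Proof.* Use the weights $h_u=k^{-1}e^{-S_u(|u|)}$. The lengths are of exact order $k^{-\alpha}$, and $\ell_u$ is known when $u$ is selected. Round all heights down to a grid of mesh $o(k^{-\alpha})$. This changes the tree by $o(1)$ in Gromov–Hausdorff distance.

Take this grid as the time scale. Represent $u$ by a chain with one individual for each grid interval that it covers. Each member but the last has one child of the same weight, so its exponent is the identity. Insert these trivial steps just before $u$ reproduces, and absorb reproductions above height $1$ into the filtration. The result is a population, in general not in chronological order.

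Apply (3.2) to the original line with $y_n=1-e^{-\lambda h_{u(n)}}$. The composed exponent from $i$ to $n$ is $V(\lambda)=-h_{u(i)}^{-1}\log(1-y_i)$. Uniformly over all lines below height $1$,
$$V(\lambda)^{-\alpha}=\lambda^{-\alpha}+\alpha\sum_{j=i}^{n-1}\ell_{u(j)}+o(1).$$
So (A) holds with $\mathscr B_k=\emptyset$ and $v(r,t;\lambda)^{-\alpha}=\lambda^{-\alpha}+\alpha(t-r)$. Conditions (B) and (G) follow as before. Theorem 2.5 and Remark 2.6 complete the proof. $\square$

## 4 Martingales and approximation along ancestral lines

For a continuous non-decreasing $\phi:[0,\infty]\to[0,\infty]$ with $\phi(0)=0$, let
$$\phi^*(y)=\max\{\lambda\in[0,\infty]:\phi(\lambda)\le y\}.$$
Then
$$\phi(\lambda)\le y\iff\lambda\le\phi^*(y),\qquad(\phi\circ\psi)^*=\psi^*\circ\phi^*. \tag{4.1}$$
Moreover $\phi(\phi^*(y))\le y$, with equality if $\phi^*(y)<\infty$.

We attach numbers $w_u\in[0,\infty]$ to individuals and call $e^{-h_uw_u}$ the *factor* of $u$. To *propagate* means that when $u$ reproduces, its factor is removed and each child receives the number $\phi_u^*(w_u)$. By (4.1), a descendant $u'$ then receives
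$$w_{u'}=\big(V_{u'}^{|u|,|u'|}\big)^*(w_u). \tag{4.2}$$

**Lemma 4.1.** *Let $u=u_n$ and let $w_u$ be $\mathscr F_{n-1}$-measurable. Given $\mathscr F_{n-1}$, the expected product of the factors of the children is at least $e^{-h_uw_u}$. Equality holds on $\{\phi_u^*(w_u)<\infty\}$.*

*Proof.* The number $\phi_u^*(w_u)$ is $\mathscr F_{n-1}$-measurable. So the conditional expectation equals $\exp\{-h_u\phi_u(\phi_u^*(w_u))\}$. $\square$

Only one individual reproduces at each step. Hence the product of all current factors is a $[0,1]$-valued submartingale under propagation, and a martingale as long as the new numbers are finite.

**Lemma 4.2.** *Let $\mathscr L$ be a stopping line and $R_n$ the weight of its strict descendants in generation $n$. Fix $a,C>0$ and $\lambda\in(0,\infty]$. Let $E_n$ be the event that $h(\mathscr L)\le a$ and that $V_{u'}^{|u|,n}(\lambda)\le C$ for all $u\in\mathscr L$ and all strict descendants $u'$ of $u$ in generation $n$. Then*
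$$\mathbf E[1-e^{-\lambda R_n};E_n]\le Ca .$$
*If the order is chronological, then for $\eta>0$,*
$$\mathbf P\Big(\max_nR_n>\eta,\ \bigcap_nE_n\Big)\le\frac{Ca}{1-e^{-\lambda\eta}}.$$

*Proof.* When a member of $\mathscr L$ of generation below $n$ is selected, accept it if the total accepted weight, including its own, is at most $a$. Give it the number $C$ and propagate up to generation $n$, whose factors are kept forever.

Let $M$ be the product of the current factors, multiplied by $\exp\{-C(a-\text{accepted weight})\}$. By Lemma 4.1, $M$ is a $[0,1]$-valued submartingale starting from $e^{-Ca}$. On $E_n$, all members of generation below $n$ are accepted. By (4.1) and (4.2), their descendants in generation $n$ receive numbers at least $\lambda$. So the final value of $M$ is at most $e^{-\lambda R_n}$ on $E_n$, and the first bound follows.

In chronological order, propagate through all generations. On $\bigcap_nE_n$ we have $M\le e^{-\lambda R_n}$ at the step when generation $n$ is complete. Apply Ville's maximal inequality to the non-negative supermartingale $1-M$. $\square$

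For the rest of this section, assume (A) and (B). Call a reproducing individual *good* if it has no ancestor in the line $\mathscr B_k$ of the next lemma.

**Lemma 4.3.** *There are stopping lines $\mathscr B_k$ with $h(\mathscr B_k)\to0$ in probability and the following property. For fixed $r$ and compact $J\subset(0,\infty)$,*
$$\big|V_u^{\gamma_k(r),\gamma_k(s)}(\lambda)-v(r,s;\lambda)\big|\le\varepsilon_k$$
*for all $\lambda\in J$, all good $u$ and all $s\ge r$ with $\gamma_k(s)\le|u|+1$. Here $\varepsilon_k=\varepsilon_k(r,J)$ is deterministic and tends to zero.*

*Proof.* The minimal elements of a finite union of stopping lines form a stopping line, whose weight is at most the sum of their weights. A diagonal argument in (A) therefore gives lines $\mathscr B_k$ for which the assertion holds when $r=0$ and $J$ is any single rational point. The case $\gamma_k(s)=0$ is covered by (V2).

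The functions $V_u^{0,j}$ are monotone. The functions $v(0,s;\cdot)$ are equicontinuous on compact sets, by concavity and (V1). This gives the assertion for $r=0$ and every $J$.

For general $r$, write $U=V_u^{0,\gamma_k(r)}$, $W=V_u^{\gamma_k(r),\gamma_k(s)}$ and $y=v(r,s;\lambda)$. By (V1), $y$ stays in a compact subset of $(0,\infty)$. For small $\varepsilon>0$, the case $r=0$ gives, uniformly,
$$U(W(\lambda))=v(0,r;y)+o(1),\qquad U(y\pm\varepsilon)=v(0,r;y\pm\varepsilon)+o(1).$$
Since $v(0,r;\cdot)$ is continuous and strictly increasing, and $U$ is monotone, we get $|W(\lambda)-y|<\varepsilon$ for large $k$. $\square$

Let $R_k(t)$ be the weight of the strict descendants of $\mathscr B_k$ in generation $\gamma_k(t)$. Apply Lemma 4.2 with $\lambda=1$, choosing first $C$ large by (B) and then $a$ small. We obtain
$$R_k(t)\to0\text{ in probability, uniformly in }t\text{ if the order is chronological.} \tag{4.3}$$

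Now fix levels $0=s_0<\dots<s_m\le1$ and an integer $L\ge1$. Give every level individual a uniform label in $\{1,\dots,L\}$, independently of the other labels and of the population. The *word* of an individual of level $j$ lists the labels of its ancestors at levels $0,\dots,j$. Let $Y_k(\mathbf a)$ be the total weight of the individuals with word $\mathbf a$.

Let $f\ge0$ be a function on non-empty words that is positive on words of length $m+1$. For words $\mathbf a$ of length $j\le m$, define backwards
$$\pi(\mathbf a)=\frac1L\sum_{l=1}^L\big[f(\mathbf al)+\theta(\mathbf al)\big],\qquad\theta(\mathbf al)=\begin{cases}v(s_j,s_{j+1};\pi(\mathbf al)),&j<m,\\0,&j=m.\end{cases}$$
All $\pi(\mathbf a)$ are positive.

**Proposition 4.4.** *If $L=1$, or if all weights are at most $\eta_k\to0$, then*
$$\mathbf E\exp\Big\{-\sum_{\mathbf a}f(\mathbf a)Y_k(\mathbf a)\Big\}\to\mathbf E\,e^{-\pi(\emptyset)X(0)}.$$

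*Proof.* Fix $1>\delta_0>\dots>\delta_{m+1}>0$ and a sign $\pm$. Define $\theta_\pm(\mathbf al)$ like $\theta(\mathbf al)$, with $\pi(\mathbf al)$ replaced by $(1\pm\delta_{j+1})\pi(\mathbf al)$. By concavity,
$$\theta_+(\mathbf al)\le(1+\delta_{j+1})\theta(\mathbf al),\qquad\theta_-(\mathbf al)\ge(1-\delta_{j+1})\theta(\mathbf al). \tag{4.4}$$
Take $k$ so large that the levels are distinct generations. Give generation $0$ the number $(1\pm\delta_0)\pi(\emptyset)$ and apply three rules.

1. Good individuals below level $m$ propagate.
2. A member of $\mathscr B_k$ is *frozen* when selected: its factor is kept forever, and its descendants get none.
3. As soon as an individual $u$ of level $j$ receives a number, its label is revealed; simultaneous arrivals are treated one at a time. If its word is $\mathbf al$, its factor is replaced by the permanent factor $e^{-h_uf(\mathbf al)}$ times the factor of the new number $\theta_\pm(\mathbf al)$.

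Revealing labels does not change the conditional laws of the families.

Consider a line that starts at level $j$ with the number $v(s_j,s_{j+1};\lambda)$, and let $0<\lambda'<\lambda<\lambda''$. For $s\in[s_j,s_{j+1}]$, let $w$ be the number that a good individual of this line passes to generation $\gamma_k(s)$. Lemma 4.3, (4.1) and (V1) show that, for large $k$ and uniformly in $s$,
$$v(s,s_{j+1};\lambda')\le w\le v(s,s_{j+1};\lambda'').$$
Hence all numbers are bounded by a constant, and rule 1 consists of martingale steps. Taking $s=s_{j+1}$ also shows that, at every level $j$, an individual whose preceding word is $\mathbf a$ arrives with the number $(1\pm\delta_j)\pi(\mathbf a)+o(1)$, uniformly.

After rule 3, the conditional mean of its two factors is $e^{-h_u\bar w}$, where
$$\bar w=\frac1L\sum_l[f(\mathbf al)+\theta_\pm(\mathbf al)]+O(\eta_k).$$
There is no error term if $L=1$. By (4.4) and $\delta_{j+1}<\delta_j$, for large $k$ the value $\bar w$ is below the arriving number for the sign $+$, and above it for the sign $-$. So the product of all factors is a bounded submartingale for $+$ and a bounded supermartingale for $-$.

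Its final value differs from $\exp\{-\sum f(\mathbf a)Y_k(\mathbf a)\}$ by at most a constant times $h(\mathscr B_k)+\sum_jR_k(s_j)$. This tends to zero in probability by (4.3). All limit points of the expectation in the statement therefore lie between $\mathbf Ee^{-(1+\delta_0)\pi(\emptyset)X(0)}$ and $\mathbf Ee^{-(1-\delta_0)\pi(\emptyset)X(0)}$. Let $\delta_0\to0$. $\square$

## 5 Proofs of the main theorems

*Proof of Theorem 2.1.* Use unit weights. Give the initial individual the number $\theta=-\log(1-\varepsilon)$ and propagate. The product $M$ of the factors is a submartingale starting from $1-\varepsilon$. Since $V_u^{0,|u|}(\infty)=-\log(1-p_u)$, (4.1) and (4.2) show that $w_u=\infty$ exactly when $p_u\le\varepsilon$. At the birth of such an individual $M$ vanishes. Ville's inequality for $1-M$ gives the first bound.

For the second, take $\varepsilon'\in(\varepsilon,1)$ and $\theta=-\log\varepsilon'$. Now $\phi_u^*(w_u)=\infty$ exactly when $q_u\ge\varepsilon'$. Stop just before the first such individual reproduces. The stopped product is a martingale starting from $\varepsilon'$. On the event in question it is never stopped, and its final value is the empty product $1$. So the probability is at most $\varepsilon'$. Let $\varepsilon'\downarrow\varepsilon$. $\square$

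*Proof of Corollary 2.2.* Along an infinite line with environment $e$, $p_u$ decreases to $1-q(e)$. The first bound of Theorem 2.1 gives $\inf_up_u>0$ almost surely, which is (i).

In (ii), survival implies the existence of an infinite line, by König's lemma. The first bound then gives $\mathbf P(\text{survival})\le\varepsilon$ for every $\varepsilon>\sup_{\mathscr E}(1-q(e))$. Also $q_u\le\sup_{\mathscr E}q(e)$ for all $u$, so the second bound gives the other inequality. $\square$

*Proof of Theorem 2.3. Step 1: finite-dimensional distributions.* Take $L=1$ in Proposition 4.4. For $\lambda_j\ge0$ with $\lambda_m>0$, it gives
$$\mathbf Ee^{-\sum_j\lambda_jX_k(s_j)}\to\mathbf E\exp\{-X(0)[\lambda_0+v(s_0,s_1;\lambda_1+v(s_1,s_2;\cdots))]\}=\mathbf Ee^{-\sum_j\lambda_jX(s_j)}.$$
The levels are arbitrary, so the Stone–Weierstrass theorem gives the first assertion.

*Step 2: increments.* Suppose the order is chronological. We adapt the stopping time method of Aldous (1978) to allow fixed discontinuities. Put $\xi(t)=e^{-X_k(t)}$. Let $\mathscr G_t$ be the $\sigma$-field at the first step when no individual of generation below $\gamma_k(t)$ is waiting.

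For $\delta\le1/2$, call a partition as in (V2) *$\delta$-fine* if $|v(r,t;\lambda)-\lambda|\le\delta/2$ within its intervals for $\lambda\in\{1\pm\delta,2\pm\delta\}$. Such partitions exist, and their refinements are $\delta$-fine.

Fix one of its intervals $I=[a,b)$ and $p\in\{1,2\}$. Give the number $p$ to the members of generation $\gamma_k(a)$ with no strict ancestor in $\mathscr B_k$. Propagate during $I$, freezing the members of $\mathscr B_k$. By Lemma 4.3 and (4.1), all numbers lie in $[p-\delta,p+\delta]$ for large $k$. So the product $M_p(t)$ of the factors is a $\mathscr G_t$-martingale on $I$. By (4.3),
$$\sup_{t\in I}|M_p(t)-\xi(t)^p|\le\delta+o_{\mathbf P}(1).$$
Let $\sigma\le\tau$ be stopping times with values in $I$, and let $A\in\mathscr G_\sigma$. Write
$$(\xi(\tau)-\xi(\sigma))^2=\xi(\tau)^2-\xi(\sigma)^2-2\xi(\sigma)(\xi(\tau)-\xi(\sigma)).$$
Optional stopping for $M_1$ and $M_2$ gives
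$$\mathbf E[(\xi(\tau)-\xi(\sigma))^2;A]\le6\delta\,\mathbf P(A)+o(1), \tag{5.1}$$
uniformly in $\sigma$, $\tau$ and $A$.

*Step 3: tightness.* Fix $\eta,\varepsilon>0$. Let $\sigma_0=0$, and let $\sigma_{j+1}$ be the first time after $\sigma_j$ at which $|\xi-\xi(\sigma_j)|>\eta$. Let $\nu$ be the number of $j$ with $\sigma_j<1$. Since $\xi$ is a step function with deterministic jump times, (5.1) gives, for a $\delta$-fine partition and any integer $J$,
$$\sum_{j<J}\mathbf P(\sigma_j,\sigma_{j+1}\text{ lie in one interval})\le6\delta\eta^{-2}\,\mathbf E(\nu\wedge J)+o(1). \tag{5.2}$$

First use a partition with $6\delta\eta^{-2}\le1/2$, having $q_0$ intervals. Each $\sigma_j<1$ either shares its interval with $\sigma_{j+1}$ or is the last one in it. Hence $\limsup_k\mathbf E(\nu\wedge J)\le2q_0$ for every $J$.

Next take $J\ge2q_0/\varepsilon$ and a $\delta$-fine partition $\mathscr P$ with $12q_0\delta\eta^{-2}\le\varepsilon$. By (5.2), outside an event of probability $2\varepsilon+o(1)$, each interval of $\mathscr P$ contains at most one $\sigma_j$.

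Finally, let $q$ be the number of intervals of $\mathscr P$. Take a $\delta'$-fine refinement with $12q\delta'\eta^{-2}\le\varepsilon$, and let $\rho>0$ be less than half its shortest length. By (5.1), outside an event of probability $\varepsilon+o(1)$, $\xi$ oscillates by at most $2\eta$ on each of the windows $[a,a+\rho)$ and $[b-\rho,b)$, for $[a,b)\in\mathscr P$.

Outside these two events, cut $[0,1)$ at the endpoints of $\mathscr P$ and at those $\sigma_j$ whose distance from these endpoints is at least $\rho$. Each piece has length at least $\rho$, and $\xi$ oscillates on it by at most $4\eta$. This is the tightness criterion of Billingsley (1999, Theorem 13.2). By (V2), $X$ is right-continuous in probability, so Step 1 identifies every limit point. $\square$

*Proof of Theorem 2.4.* The limit $X$ is now finite at each time. By Theorem 2.3, the vector $(Y_k(\mathbf a))_{\mathbf a}$ is tight for each $L$. By Proposition 4.4 it converges in distribution, and its limit depends only on $v$ and the law of $X(0)$.

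Given the population and the labels, the numbers of marks carried by the different words are independent Poisson variables with means $KY_k(\mathbf a)$. So they converge jointly in distribution. Let $\mathfrak S_k^L$ be the forest of non-empty prefixes of marked words, each carrying its number of marks. It is a function of these numbers, so it converges in distribution, and hence in total variation.

The forests $\mathfrak S_k^L$ and $\mathfrak S_k$ are isomorphic unless two vertices of $\mathfrak S_k$ have the same label. This has probability at most $\mathbf E[1\wedge(\#\mathfrak S_k)^2/L]$. The size $\#\mathfrak S_k$ is at most $m+1$ times the number of marks, which is tight. Letting $L\to\infty$ shows that the laws of $\mathfrak S_k$ form a Cauchy sequence in total variation, with a limit of the stated kind. $\square$

*Proof of Theorem 2.5.* Take the levels $s_j=j/m$. Let $G_{k,j}$ be the maximum in (G) for $(s_j,s_{j+1})$. Let $n_j$ be the number of individuals of level $j$ with a descendant at level $j+1$.

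*Step 1: tightness.* At time zero, colour each word of positive integers independently with probability $p$. This does not change the functions $\phi_u$. The coloured individuals of level $j$ form a stopping line, whose weight has conditional mean $pX_k(s_j)$ given the population. If $n_j\ge1/p$, one of them has a descendant at level $j+1$ with conditional probability at least $1-e^{-1}$. Lemma 4.2 with $\lambda=\infty$ gives, for all $a,C,R>0$,
$$(1-e^{-1})\,\mathbf P(n_j\ge1/p)\le Ca+\mathbf P(G_{k,j}>C)+\mathbf P(X_k(s_j)>R)+pR/a .$$
Choose $C$ and $R$ large, then $a$ small, then $p$ small. It follows that $n_j$ is bounded in probability.

For $u$ of level $j$, let $x_u$ be the point at height $s_j$ on its segment. A point of $\mathscr T_k$ with height in $(s_{j+1},s_{j+2}]$ lies within $2/m$ of $x_u$ for an individual $u$ counted by $n_j$. Thus $\mathscr T_k$ is covered by $1+\sum_jn_j$ balls of radius $2/m$. Its diameter is at most $2$, so Gromov's compactness criterion gives tightness.

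*Step 2: the sample sees every long branch.* This step plays the role of leaf-tightness in Aldous (1993). Fix $j\le m-2$ and $\eta>0$. Call an individual of level $j$ *light* if its descendants at level $j+1$ have total weight at most $\eta$.

Define $\mathscr L$ as follows. An individual $u'$ of level $j+1$ belongs to $\mathscr L$ if, when $u'$ is selected, the level-$(j+1)$ descendants of its level-$j$ ancestor born so far have total weight at most $\eta$. This is a stopping line with $h(\mathscr L)\le\eta n_j$. It contains all level-$(j+1)$ descendants of light individuals. By Lemma 4.2,
$$\mathbf P(\text{a light individual has a descendant at level }j+2)\le Ca+\mathbf P(G_{k,j+1}>C)+\mathbf P(\eta n_j>a).$$
The upper limit of the right side as $k\to\infty$ is small if we choose $C$, then $a$, then $\eta$.

At most $X_k(s_{j+1})/\eta$ individuals of level $j$ are not light. Each of them fails to have a marked descendant at level $j+1$ with conditional probability at most $e^{-K\eta}$. So for every $\varepsilon>0$ there is $K$ such that the following event has probability at least $1-\varepsilon$ for large $k$: for each $j\le m-2$, every individual of level $j$ with a descendant at level $j+2$ belongs to $\mathfrak S_k$.

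*Step 3: convergence.* On that event, the root and the points $x_u$, $u\in\mathfrak S_k$, form a $3/m$-net of $\mathscr T_k$. Let $\tau(\mathfrak S_k)$ be the real tree obtained by giving each edge of $\mathfrak S_k$ length $1/m$ and identifying level $0$ with the root.

Two lines whose last common level is $j$ separate in $\mathscr T_k$ at a height in $[s_j,s_{j+1}]$. Lines with no common level separate at the root. Hence distances between the points $x_u$ differ from those in $\tau(\mathfrak S_k)$ by at most $2/m$. It follows that
$$\limsup_{k\to\infty}\mathbf P\big(d_{\rm GH}(\mathscr T_k,\tau(\mathfrak S_k))>5/m\big)\le\varepsilon .$$
If $\mathfrak S_k$ converges in distribution to $\mathfrak S$, then every limit point of the laws of $\mathscr T_k$ is within Prokhorov distance $5/m+\varepsilon$ of the law of $\tau(\mathfrak S)$. Since $m$ and $\varepsilon$ are arbitrary, the limit point is unique and is determined by the limits of the sample genealogies. The last assertion follows from Theorems 2.3 and 2.4. $\square$
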